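\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ms}{m^*}
\newcommand{\eps}{\epsilon}
\newcommand{\gr}{\mathtt{Greedy}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sharp Thresholds in Adaptive Random Graph Processes\\ via Chebyshev's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\D$-process, a player builds a graph by keeping one edge from each of a sequence of independent random edge sets. MacRury and Surya (RSA, 2024) proved that a monotone property has a sharp threshold in this process if it is edge-replaceable, meaning that the loss of one edge can be repaired very quickly.

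We give a one-page proof of their theorem, in which Chebyshev's inequality is applied to a single sum. The proof needs a weaker hypothesis: the expected repair time only has to be of smaller order than the threshold, rather than its square root. We also obtain a short, self-contained proof of their results on perfect matchings and Hamiltonian cycles in the semi-random graph process, which covers $K_r$-factors as well.
\end{abstract}

\section{Introduction}

Let $\D$ be a probability distribution on non-empty sets of edges of the complete graph on $[n]:=\{1,\dots,n\}$. The \textbf{$\D$-process} starts from a graph $G_0$ on $[n]$, which is empty unless we say otherwise. In step $t\ge1$, a set $X_t$ is drawn from $\D$ independently of the past. The player sees it, picks an edge $Y_t\in X_t$, and forms $G_t:=G_{t-1}+Y_t$. Parallel edges are allowed. A \textbf{strategy} is a rule for making these choices, and it may use the history and private randomness.

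The player wants to reach a monotone increasing property $\cP$. For a strategy $\cS$, let $T_\cS$ be the first $t$ with $G_t\in\cP$, or $\infty$ if there is none. For $\theta\in(0,1)$, put
\[
m(\theta,n):=\min\{t\in\mathbb{N}:\ \bP[T_\cS\le t]\ge\theta\text{ for some strategy }\cS\},
\qquad \ms:=m(1/2,n).
\]
To exclude degenerate cases, we assume that $\ms$ is finite and that the empty graph is not in $\cP$. Both $\D$ and $\cP$ depend on $n$, and asymptotic notation refers to $n\to\infty$.

\begin{definition}[Sharp Threshold]\label{def:sharp}
A function $\tau=\tau(n)$ is a \textbf{sharp threshold} for $\cP$ if the following hold for each fixed $\eps>0$:
\begin{enumerate}
\item $\bP[T_{\cS_n}\le(1+\eps)\tau]\to1$ for some sequence of strategies $\cS_n$.
\item $\bP[T_{\cS_n}\le(1-\eps)\tau]\to0$ for all sequences of strategies $\cS_n$.
\end{enumerate}
\end{definition}

One way to establish a sharp threshold is to match a lower bound with an explicit strategy, as Ben-Eliezer et al.~\cite{BGHK} did for regular spanning graphs of large degree. MacRury and Surya~\cite{MS} found a general criterion which does not require locating the threshold. Their proof, the only one we know of, has three parts. They introduce an auxiliary game with one free move. They prove a new inequality for approximately balanced martingales, and use it to show that the free move raises the winning probability by $\Omega(1/\sqrt{\ms})$. Finally, they iterate this improvement $\Theta(\sqrt{\ms})$ times.

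The proof given here needs none of these parts. It follows the optimal expected time still needed to win. This quantity never increases, and the best edge on offer decreases it by exactly $1$ on average. A second moment computation then gives both halves of Definition~\ref{def:sharp}.

Two ingredients come from earlier work. The variance estimate is the idea of Aldous~\cite[Section~1.1]{Ald}. He showed that a hitting time $T$ of a Markov chain satisfies $\operatorname{Var}T\le\kappa\,\bE T$ if every transition lowers the expected remaining time by an amount in $[0,\kappa]$. Our bound on the effect of one edge is a strategy stealing argument from~\cite[Section~4.1]{MS}, where it is combined with Azuma's inequality to prove an auxiliary concentration result for one optimal strategy. Each of these results concerns a single process, whereas a sharp threshold is a statement about all strategies. We handle this by recording in each step the progress of the \emph{best edge on offer}, whether or not the player takes it. The sum of these terms has the same mean and the same variance bound under every strategy.

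\subsection{Main result}

The criterion of MacRury and Surya is the following.

\begin{definition}[Edge-Replaceable \cite{MS}]
Let $\omega=\omega(n)\to\infty$. The property $\cP$ is \textbf{$\omega$-edge-replaceable} if, whenever $G\in\cP$ and $e\in E(G)$, some strategy started at $G-e$ reaches $\cP$ within $\sqrt{\ms}/\omega$ steps with probability $1-o(1/\sqrt{\ms})$.
\end{definition}

We measure repairs by their expected duration instead. Let $h(G)$ be the infimum, over all strategies, of the expected number of steps needed to reach $\cP$ from $G_0=G$. In particular, $h=0$ on $\cP$. The \textbf{replacement cost} of $\cP$ is
\[
\rho:=\sup\{h(G-e):\ G\in\cP,\ e\in E(G)\}.
\]
The second statement below is the main theorem of~\cite{MS}.

\begin{thm}[Sharp threshold]\label{thm:main}
Fix constants $0<\theta_1<\theta_2<1$.
\begin{enumerate}
\item We have $m(\theta_2,n)-m(\theta_1,n)=O_{\theta_1,\theta_2}(\sqrt{\rho\,\ms})$. If $\rho=o(\ms)$, then $\ms$ is a sharp threshold for $\cP$.
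\item If $\cP$ is $\omega$-edge-replaceable, then $m(\theta_2,n)-m(\theta_1,n)=O_{\theta_1,\theta_2}(\ms/\omega)$, and $\ms$ is a sharp threshold for $\cP$.
\end{enumerate}
\end{thm}

\subsection{Application: The Semi-Random Graph Process}

In the \textbf{semi-random graph process}~\cite{BHKPSS}, each step offers a uniformly random vertex, which the player joins to another vertex of their choice. This is the $\D$-process in which $\D$ is uniform on the spanning stars. By the \textbf{$K_r$-factor} on $n$ vertices we mean $\lfloor n/r\rfloor$ disjoint copies of $K_r$, with the remaining vertices isolated.

\begin{thm}\label{thm:semi}
Fix $\Delta\ge1$. Let $F_n$ be a simple graph with $n$ vertices, $\Omega(n)$ edges and maximum degree at most $\Delta$, and let $\cP$ be the property of containing a copy of $F_n$. The following hold in the semi-random graph process.
\begin{enumerate}
\item $\ms=\Theta(n)$, and $\ms$ is a sharp threshold for $\cP$.
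\item If $F_n$ is the $n$-cycle, or the $K_r$-factor for a fixed $r\ge2$, then $\ms=(C_\cP+o(1))n$ for a constant $C_\cP>0$.
\end{enumerate}
\end{thm}

For perfect matchings ($r=2$) and Hamiltonian cycles, this is Theorem~2 of~\cite{MS}. These two properties are not edge-replaceable, so the proof there passes through approximate versions of them. The condition $\rho=o(\ms)$ can be checked directly. For $r\ge3$, Theorem~\ref{thm:semi} answers Question~1 of~\cite{MS}, which goes back to~\cite{BGHK}. It does not identify the constants. For $r=3$, Parczyk and Schinzel~\cite{PS} recently gave a strategy that succeeds within $2.929329n$ steps with high probability.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:semi} in Section~\ref{sec:semi}. Neither proof assumes any result from the papers cited. Section~\ref{sec:conclusion} contains an example and a question.

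\section{Proving Theorem \ref{thm:main}}\label{sec:main}

Let $I$ be the value of $h$ at the empty graph. As $\cP$ is increasing, the player is free to ignore edges, and this has two consequences. First, $h(G+e)\le h(G)$ for all $G$ and $e$. Second,
\begin{equation}\label{eq:restart}
\text{if $\cP$ can be reached from $G$ within $s$ steps with probability at least $p$, then $h(G)\le s/p$,}
\end{equation}
since after each failed attempt the player can ignore the new edges and try again. It follows that
\begin{equation}\label{eq:order}
1\le\rho\le I\le2\ms,
\end{equation}
where the first inequality is seen by deleting an edge from an edge-minimal member of $\cP$. In particular, $h$ is bounded.

Let $\gr$ be the strategy that picks an edge $e\in X_t$ minimizing $h(G_{t-1}+e)$, with ties broken by a fixed order. This choice depends only on $G_{t-1}$ and $X_t$. The theorem follows from two tail bounds.

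\begin{lemma}[Tail Bounds]\label{lem:tails}
Let $t\ge0$ be an integer.
\begin{enumerate}
\item If $t<I$, then $\bP[T_\cS\le t]\le\rho t/(I-t)^2$ for every strategy $\cS$.
\item If $t>I$, then $\bP[T_{\gr}>t]\le\rho t/(t-I)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\sigma:=\sqrt{\rho I}$. By \eqref{eq:order}, we have $1\le\sigma\le I$ and $\sigma\le\sqrt{2\rho\,\ms}$. Let $\lambda\ge1$. Apply Lemma~\ref{lem:tails} with $t=\lfloor I-\lambda\sigma\rfloor$ (if this is non-negative), and with $t=\lceil I+\lambda\sigma\rceil\le I+2\lambda\sigma\le3\lambda I$. This gives
\begin{equation}\label{eq:window}
\bP[T_\cS\le I-\lambda\sigma]\le\frac1{\lambda^2}\ \text{ for every }\cS,
\qquad
\bP[T_{\gr}>I+2\lambda\sigma]\le\frac3\lambda.
\end{equation}
Choosing $\lambda$ so large that $\lambda^{-2}<\theta\le1-3/\lambda$, we obtain
\begin{equation}\label{eq:quantile}
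m(\theta,n)=I+O_\theta(\sigma),
\end{equation}
which proves the bound in the first statement. If $\rho=o(\ms)$, then $\sigma=o(\ms)$, and so $I=(1+o(1))\ms$ by \eqref{eq:quantile}. Both conditions of Definition~\ref{def:sharp} now follow from \eqref{eq:window} with $\lambda=\sqrt{\ms/\sigma}$.

If $\cP$ is $\omega$-edge-replaceable, then \eqref{eq:restart} gives $\rho\le2\sqrt{\ms}/\omega$ for large $n$. Hence $\rho=o(\ms)$ and, since $\rho\ge1$, also $\sqrt{\rho\,\ms}\le\rho\sqrt{\ms}\le2\ms/\omega$. Thus the first statement implies the second.
\end{proof}

\subsection{Proving Lemma \ref{lem:tails}}

Call $g(G,e):=h(G)-h(G+e)$ the \textbf{gain} of the edge $e$ at $G$.

\begin{lemma}\label{lem:gain}
For all $G$ and $e$, we have $0\le g(G,e)\le\rho$. If $G\notin\cP$ and $X$ is drawn from $\D$, then $\bE\max_{e\in X}g(G,e)=1$.
\end{lemma}

\begin{proof}
We have already seen that $g\ge0$. Starting from $G$, the player can pretend that $e$ has been added and follow any strategy for $G+e$. When that strategy wins, the real graph $G'$ satisfies $G'+e\in\cP$, so $h(G')\le\rho$. Taking infima over the strategies used before and after this moment gives $h(G)\le h(G+e)+\rho$.

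If $G\notin\cP$, then conditioning on the first step gives the usual optimality equation
\[
h(G)=1+\bE\min_{e\in X}h(G+e),
\]
which is the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Run an arbitrary strategy $\cS$ from the empty graph, and define
\[
Z_j:=\begin{cases}
\max_{e\in X_j}g(G_{j-1},e)&\text{if }G_{j-1}\notin\cP,\\
1&\text{if }G_{j-1}\in\cP,
\end{cases}
\qquad\qquad A_t:=Z_1+\dots+Z_t.
\]
By Lemma~\ref{lem:gain} and \eqref{eq:order}, $Z_j$ lies in $[0,\rho]$ and has conditional mean $1$ given the first $j-1$ steps. The $Z_j$ are therefore uncorrelated, and $\bE Z_j^2\le\rho\,\bE Z_j=\rho$. Hence
\[
\bE A_t=t\qquad\text{and}\qquad\operatorname{Var}A_t\le\rho t.
\]
For $j\le T_\cS$ we have $Z_j\ge h(G_{j-1})-h(G_j)$, with equality if $\cS=\gr$. These differences telescope, so:
\begin{enumerate}
\item For every $\cS$, if $T_\cS\le t$, then $A_t\ge A_{T_\cS}\ge h(G_0)-h(G_{T_\cS})=I$.
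\item For $\cS=\gr$, if $T_\cS>t$, then $A_t=I-h(G_t)\le I$.
\end{enumerate}
In both parts of the lemma, the event in question thus implies $|A_t-t|\ge|I-t|$. By Chebyshev's inequality, this has probability at most $\rho t/(I-t)^2$.
\end{proof}

\section{Proving Theorem \ref{thm:semi}}\label{sec:semi}

We now work in the semi-random graph process, with $\cP$ as in Theorem~\ref{thm:semi}. Here $\ms$ is finite, as the player can collect the edges of a fixed copy of $F_n$ one at a time. We write $I_n$ and $\rho_n$ for $I$ and $\rho$, and set $\alpha:=1/(2\Delta)$. Let $d(G)$ be the least number of edges that must be added to $G$ to create a copy of $F_n$. One estimate serves for both parts of the theorem.

\begin{lemma}[Clean-up]\label{lem:cleanup}
There is a constant $K=K(\Delta)$ such that, for all $n\ge4(\Delta^2+1)$ and all graphs $G$ on $[n]$,
\[
h(G)\le Kn\,(d(G)/n)^{\alpha}.
\]
\end{lemma}

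This takes the place of the clean-up algorithms of Gao, MacRury and Pra\l{}at~\cite{GMPham,GMPpm} used in~\cite{MS}, and we prove it in Section~\ref{sec:cleanup}. To show that $I_n/n$ converges, we play separate games on disjoint vertex sets, as is done in~\cite{MS} with two sets. By taking many sets of one fixed size, we avoid the need for a Fekete-type lemma.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
We always have $d(G)\le\Delta n/2$, and $d(G-e)\le1$ when $G\in\cP$. So Lemma~\ref{lem:cleanup} gives $I_n=O(n)$ and $\rho_n=O(n^{1-\alpha})$. Since $\ms\ge|E(F_n)|=\Omega(n)$, we have $\rho_n=o(\ms)$. By Theorem~\ref{thm:main}, $\ms$ is a sharp threshold, and by \eqref{eq:quantile}, $\ms=(1+o(1))I_n=\Theta(n)$.

For the second part, let $C:=\liminf I_n/n\in(0,\infty)$. It suffices to show that $\limsup I_n/n\le C$. Fix $\eps>0$ and a large $k$ with $I_k\le(C+\eps)k$. Implicit constants below do not depend on $k$ or $n$. For $n\ge k$, choose $\lfloor n/k\rfloor$ disjoint blocks of $k$ vertices in $[n]$, and play for $N:=\lceil(C+3\eps)n\rceil$ steps. In each block, run $\gr$ for the target $F_k$, using the steps whose offered vertex lies in that block.

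Let $t:=\lceil(C+2\eps)k\rceil$. If a block contains no copy of $F_k$ at the end, then either it received fewer than $t$ offers, or its run of $\gr$ needs more than $t$ offers. The number of offers to a block has distribution $\mathrm{Bin}(N,k/n)$, so the first event has probability $O_\eps(1/k)$ by Chebyshev's inequality. By Lemma~\ref{lem:tails}, the second has probability at most $\rho_kt/(\eps k)^2=O_\eps(k^{-\alpha})$. A failed block can be given a copy of $F_k$ by adding at most $\Delta k/2$ edges, so in expectation $O_\eps(nk^{-\alpha})$ edges suffice for all failed blocks.

Once every block contains $F_k$, a further $O(n/k+k)$ edges create $F_n$. For cycles, take a spanning path of each block, and link these paths and the leftover vertices cyclically. For $K_r$-factors, at most $(r-1)n/k+k$ vertices are uncovered, and we form as many disjoint cliques on them as possible. Therefore $\bE\,d(G_N)/n=O_\eps(k^{-\alpha}+k/n)$. By Lemma~\ref{lem:cleanup} and Jensen's inequality,
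\[
\frac{I_n}{n}\le\frac{N+\bE h(G_N)}{n}\le C+3\eps+\frac1n+O_\eps\big((k^{-\alpha}+k/n)^{\alpha}\big).
\]
Now let $n\to\infty$, then let $k\to\infty$ through values with $I_k\le(C+\eps)k$, and finally let $\eps\to0$.
\end{proof}

\subsection{Proving Lemma \ref{lem:cleanup}}\label{sec:cleanup}

We repair a vertex that lacks an edge by exchanging its role with that of another vertex. This is a simple form of the role-switching idea of Ben-Eliezer et al.~\cite{BGHK}.

\begin{proof}[Proof of Lemma \ref{lem:cleanup}]
All constants in this proof depend only on $\Delta$. Suppose that $d:=d(G)\ge1$, and fix a copy $F$ of $F_n$ on $[n]$ with exactly $d$ edges missing from $G$. We describe a phase of play which lowers $d$ by a constant factor in expectation.

Call a vertex set \textbf{scattered} if its members have pairwise disjoint closed neighbourhoods in $F$. When a scattered set is built greedily, each choice rules out at most $D:=\Delta^2+1$ vertices. At least $2d/\Delta$ vertices meet a missing edge, so among them there is a scattered set $U$ of size $\lceil d/(2\Delta D)\rceil$. Note that $|U|\le d$ and $|U|\le n/(4D)+1\le n/(2D)$. Extend $U$ to a maximal scattered set, and let $W$ be the set of added vertices. Then $|W|\ge n/D-|U|\ge n/(2D)\ge|U|$. We can therefore partition $W$ into sets $W_u$, for $u\in U$, with
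\[
|W_u|\ge\left\lfloor\frac{|W|}{|U|}\right\rfloor\ge\frac{n}{4Dd}.
\]

Let $\mu:=(d/(\Delta n))^{\alpha}\le1$. The phase lasts for an independent Poisson number of steps with mean $\mu n$. The numbers of times the vertices are offered are then independent Poisson variables with mean $\mu$. For each $u\in U$ and $w\in W_u$, the player follows two rules:
\begin{enumerate}
\item When a vertex of $N_F(w)$ is offered, join it to $u$.
\item When $w$ is offered for the $j$th time, join it to the $j$th vertex of $N_F(u)$, if there is one.
\end{enumerate}
The rules never conflict, because $U\cup W$ is scattered. All other moves are arbitrary. Let $G'$ be the graph at the end of the phase.

Call $w\in W$ \textbf{ready} if it was offered at least $\Delta$ times and each vertex of $N_F(w)$ was offered at least once. These events are independent, and each has probability at least
\[
\frac{e^{-1}\mu^{\Delta}}{\Delta!}\,(e^{-1}\mu)^{\Delta}=\Omega(d/n).
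\]
So each $W_u$ contains a ready vertex with probability $\Omega(1)$. For every $u$ for which this happens, choose one ready $w\in W_u$ and exchange the labels $u$ and $w$ in $F$. Since $U\cup W$ is independent in $F$, the resulting copy of $F_n$ gives $u$ the neighbourhood $N_F(w)$ and gives $w$ the neighbourhood $N_F(u)$. All of these edges are in $G'$, and the edges that avoid the exchanged vertices are unchanged. Each exchange thus removes at least one missing edge and creates none. As $|U|=\Omega(d)$, there is a constant $c\in(0,1)$ with
\[
\bE\,d(G')\le(1-c)d.
\]

Finally, let $K_n$ be the least number such that $h(H)\le K_n\,n(d(H)/n)^\alpha$ for all graphs $H$ on $[n]$. It is finite, because $h$ is bounded and vanishes when $d(H)=0$. Playing one phase and using Jensen's inequality, we get
\[
h(G)\le\mu n+\bE h(G')\le\big(1+K_n(1-c)^{\alpha}\big)\,n(d/n)^{\alpha}.
\]
This holds for every $G\notin\cP$, so $K_n\le1+K_n(1-c)^\alpha$. Hence $K:=1/(1-(1-c)^\alpha)$ works.
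\end{proof}

\section{Conclusion}\label{sec:conclusion}

The bound $O(\sqrt{\rho\,\ms})$ in Theorem~\ref{thm:main} cannot be improved in general. Suppose that $\D$ offers the single edge $e$ with probability $p\le1/2$, and a different single edge otherwise. Let $\cP$ ask for $k$ parallel copies of $e$, where $k\to\infty$. Then $\rho=1/p$, and the winning time is a sum of $k$ independent geometric variables. By the central limit theorem, $\ms\sim k/p$ and $m(\theta_2,n)-m(\theta_1,n)=\Theta(\sqrt k/p)=\Theta(\sqrt{\rho\,\ms})$.

For particular properties the transition may be narrower. In the setting of Theorem~\ref{thm:semi}, our estimates bound its width by $O(n^{1-1/(4\Delta)})$, which is $O(n^{3/4})$ for perfect matchings.

\begin{question}
For perfect matchings and Hamiltonian cycles in the semi-random graph process, is $m(\theta_2,n)-m(\theta_1,n)=O_{\theta_1,\theta_2}(\sqrt n)$?
\end{question}

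\end{document}
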